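# AN ELEMENTARY PROOF OF THE GÖBEL–SHELAH THEOREM ON ORDERED ABELIAN GROUPS

Claude

*Autonomous unpublished manuscript*

The purpose of this note is to give a direct proof of the theorem of Göbel and Shelah [8] which determines the automorphism groups of ordered abelian groups. The required group will be a free $\mathbb Z[t]$-module with an explicit order. All orders below are linear, and automorphisms of ordered structures are understood to preserve the order. A group $H$ is an *RO-group* if it admits an order such that

(RO) $\quad g<h$ implies $gk<hk$ for all $g,h,k\in H$.

Smirnov showed that these are exactly the groups which embed in the automorphism group of an ordered free abelian group, see [10, Theorem 7.1.3]. The main theorem of [8] deals with full automorphism groups.

**Theorem 1** *The following conditions on a group $H$ are equivalent.*

*(1) $H$ is an RO-group.*

*(2) $H\cong\operatorname{Aut}(G,+,<)$ for some ordered abelian group $G$.*

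*(3) Every ordered field $K$ has an ordered extension field $F$ with $\operatorname{Aut}(F)\cong H$.*

Göbel and Shelah obtain (2) from the realization theorem of Corner and Göbel [3], which rests on Shelah's Black Box, together with a transfinite extension of the order and a computation of the units of $\mathbb ZH$. Their group is $\aleph_1$-free of cardinality $\lambda^{\aleph_0}$, for a given $\lambda\ge|H|$. They quote the equivalence of (1) and (3) from Dugas and Göbel [4]. We use none of these results. The group construction needs only elementary facts about polynomials, and the field construction needs only real closures and basic valuation theory. Moreover, we derive from (1) the stronger statements

(2′) $H\cong\operatorname{Aut}(G,+,<)$ for an ordered *free* abelian group $G$, of any prescribed infinite cardinality $\lambda\ge|H|$.

(3′) Condition (3) holds with a field $F$ all of whose field automorphisms preserve the order.

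Some of the ingredients have a history. The use of many primes and many eigenvalues to force additive maps to be linear is modelled on Zassenhaus [12]. Marking elements of a field by adjoining their $p^n$-th roots goes back to Fried and Kollár [7], see also Kaplan and Shelah [9]. Proposition 2 below is a variant of the known fact that every RO-group is the automorphism group of an ordered set with one additional binary relation, see [11, p. 1249] and [5, Section 2.2].

That (2) and (3) each imply (1) is the classical argument of Cohn [1] and Conrad [2]. In both cases $H$ acts faithfully on an ordered set $\Omega$. Choose an auxiliary well-order of $\Omega$, and compare two elements of $H$ by their values at the first point where they differ. This order is left invariant, and inversion turns it into one satisfying (RO).

For the converse we first represent $H$ by a set with several orders. If $\mathcal O$ is a family of orders on a set $I$, let $\operatorname{Aut}(I,\mathcal O)$ be the group of permutations preserving each of them.

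**Proposition 2** *Let $H$ be an RO-group, let $\lambda\ge|H|$ be an infinite cardinal, and put $I=\lambda\times H$. There is a family $\mathcal O$ of six orders on $I$ such that $\operatorname{Aut}(I,\mathcal O)$ consists exactly of the maps*
$$\rho_h(\alpha,g)=(\alpha,gh^{-1})\qquad(h\in H).$$
*In particular $\operatorname{Aut}(I,\mathcal O)\cong H$.*

Its short proof is left to the end of the note. We now construct the group.

Let $\mathcal O$ be any finite nonempty family of orders on a nonempty set $I$. Adding the reverse orders does not change $\operatorname{Aut}(I,\mathcal O)$, so we assume that $\mathcal O$ is closed under reversal. List its members as $<_0,<_1,\dots$, each occurring infinitely often, and let $p_0,p_1,\dots$ be the primes. Put
$$G=\bigoplus_{i\in I}\mathbb Z[t]e_i,\qquad d_k=\prod_{j<k}(p_jt-1),\qquad G_k=d_kG.$$
Then $G$ is a free abelian group and $G=G_0\supset G_1\supset\cdots$. Comparison of degrees gives $\bigcap_kG_k=0$. Since $\mathbb Z[t]/(pt-1)\cong\mathbb Z[1/p]$, evaluation gives an epimorphism
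$$\pi_k:G_k\longrightarrow A_k=\bigoplus_{i\in I}\mathbb Z[1/p_k]e_i,\qquad d_ky\longmapsto y(1/p_k),$$
with kernel $G_{k+1}$.

Write $[x]\subseteq I$ for the support of $x$. A nonzero $x\in G$ lies in $G_k\setminus G_{k+1}$ for exactly one $k$. If $i$ is the $<_k$-largest member of $[\pi_k(x)]$, we say that $x$ has *position* $(k,i)$, and we define
$$x>0\iff\text{the coefficient of $e_i$ in $\pi_k(x)$ is positive.}$$
This lexicographic rule makes $G$ an ordered abelian group. Write $x\ll y$ if $n|x|<|y|$ for all $n\in\mathbb N$. For elements $x,y$ with positions $(k,i)$ and $(l,j)$ we have
$$x\ll y\iff k>l,\ \text{ or }\ k=l\text{ and }i<_kj.$$

**Theorem 3** *The automorphisms of $(G,+,<)$ are exactly the $\mathbb Z[t]$-linear maps $e_i\mapsto e_{\sigma(i)}$ with $\sigma\in\operatorname{Aut}(I,\mathcal O)$.*

**Proof.** These maps clearly preserve the order. Conversely, let $\varphi\in\operatorname{Aut}(G,+,<)$.

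(a) *$\varphi(G_k)=G_k$ for all $k$.* If $x$ has position $(k,i)$, then taking the coefficient of $e_i$ in $\pi_k(y)$ gives an isomorphism
$$\{y:\ |y|\le n|x|\text{ for some }n\}\,/\,\{y:\ y\ll x\}\ \cong\ \mathbb Z[1/p_k].$$
The groups $\mathbb Z[1/p_k]$ are pairwise non-isomorphic. Hence $x$ and $\varphi(x)$ have the same $k$.

(b) *$\varphi$ is $\mathbb Z[t]$-linear.* Put $\delta(x)=\varphi(tx)-t\varphi(x)$. For $x\in G_k$, (a) gives
$$p_k\delta(x)=\varphi\big((p_kt-1)x\big)-(p_kt-1)\varphi(x)\in G_{k+1}.$$
As $G/G_{k+1}$ is torsion-free, $\delta(G_k)\subseteq G_{k+1}$.

We show by induction that $\delta(G)\subseteq G_n$ for all $n$, the case $n=0$ being trivial. If this holds for $n$, then $\psi=\pi_n\delta:G\to A_n$ is defined and vanishes on $G_n$. If $j<n$ and $\psi$ vanishes on $G_{j+1}$, then $\psi(G_j)$ is an image of $A_j$. It is thus a $p_j$-divisible subgroup of $A_n$, hence zero. Descending to $j=0$ we get $\psi=0$, that is, $\delta(G)\subseteq G_{n+1}$. Therefore $\delta=0$.

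(c) *For every order $\prec$ in $\mathcal O$ and all nonzero $x,y\in G$, with maxima taken in $\prec$,*
$$\max[x]\prec\max[y]\iff\max[\varphi(x)]\prec\max[\varphi(y)].$$
A nonzero polynomial has finitely many roots. So we can choose $k$ such that $<_k$ is $\prec$ and no nonzero coordinate of $x,y,\varphi(x),\varphi(y)$ vanishes at $1/p_k$. The left side then says $d_kx\ll d_ky$, and the right side says $d_k\varphi(x)\ll d_k\varphi(y)$. These are equivalent by (b), since $\varphi$ preserves $\ll$.

(d) *$\varphi$ permutes the $e_i$.* Fix $i\in I$ and an order $\prec$ in $\mathcal O$. Put $j=\max[\varphi(e_i)]$ and $y=\varphi^{-1}(e_j)$. The supports of $\varphi(y)$ and $\varphi(e_i)$ have the same maximum, so $\max[y]=i$ by (c). In particular $\min[y]\preceq\min[e_i]$. Now (c) for the reverse order yields
$$j=\min[\varphi(y)]\preceq\min[\varphi(e_i)].$$
Hence $[\varphi(e_i)]=\{j\}$.

Thus $\varphi(e_i)=f_ie_{\sigma(i)}$ for some $f_i\in\mathbb Z[t]$ and some map $\sigma:I\to I$. By (c), $\sigma$ is strictly increasing for each order in $\mathcal O$. Since $\varphi$ is linear and onto, $\sigma$ is onto and each $f_i$ is a unit, so $f_i=\pm1$. Finally $f_i=1$, because all basis elements are positive. ∎

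Theorem 3 and Proposition 2 give (2′). We turn to fields, where a similar idea applies: we attach different primes to different values of $t$, and use that a nonzero function has only finitely many zeros.

We need the following standard facts, see [6]. An automorphism of an ordered field extends uniquely to its real closure. Valuations extend to arbitrary field extensions, and in a finite extension the index of the value groups is at most the degree. The nontrivial valuations of $L(t)$ which are trivial on $L$ belong to the irreducible polynomials and to $\infty$. Finally, in residue characteristic $0$, adjoining an $n$-th root of an element $u$ of value $0$ does not enlarge the value group, since $X^n-u$ has separable reduction.

**Proposition 4** *Let $S_1,\dots,S_m$ be subsets of a real closed field $L$. There is an ordered extension $F$ of $L$ such that all field automorphisms of $F$ preserve the order, and restriction maps $\operatorname{Aut}(F)$ isomorphically onto the group of automorphisms $\tau$ of $L$ with $\tau(S_r)=S_r$ for all $r$.*

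**Proof.** As $p$ runs through the first $m$ odd primes, let $T_p$ run through $S_1,\dots,S_m$. Call the remaining odd primes *large*, and for these put $T_p=\{p\}$. Order $L(t)$ so that $t>L$. Inside its real closure, where roots of odd order exist and are unique, let
$$F=L(t)\big((t-a)^{1/p^n}:\ p\text{ an odd prime},\ a\in T_p,\ n\ge1\big).$$

An automorphism $\tau$ of $L$ preserving the $S_r$ extends to an order automorphism of $L(t)$ fixing $t$, and then to the real closure. This extension permutes the generators of $F$, so it restricts to an order automorphism of $F$. Also, by uniqueness of odd roots, a field automorphism of $F$ is determined by its restriction to $L(t)$. It therefore suffices to show that every field automorphism $\sigma$ of $F$ preserves $L$, fixes $t$, and preserves each $T_p$.

By a *place* we mean a nontrivial valuation $v$ of $F$ which is trivial on $L$, taken up to equivalence. It *lies over* $a\in L$ if $v(t-a)>0$, and there is a place over every $a$. Let $P(v)$ be the set of odd primes $p$ such that $v(t-a)\ne0$ for some $a\in T_p$. Thus
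$$P(v)=\begin{cases}\{p:a\in T_p\}&\text{if $v$ lies over }a,\\ \{p:T_p\neq\emptyset\}&\text{if }v(t)<0,\\ \emptyset&\text{otherwise.}\end{cases}$$
If $v$ is normalized by $v(L(t)^\times)=\mathbb Z$, then
$$v(F^\times)=\mathbb Z[1/p:\ p\in P(v)].\tag{$*$}$$
To see this, extend $v$ to the real closure and choose $s\in L(t)$ with $v(s)=1$. Adjoining to $L(t)$ all $s^{1/p^n}$ with $p\in P(v)$ gives a field $E$ whose value group is the right side of $(*)$. Each $t-a$ equals $s^eu$ with $e\in\{0,\pm1\}$ and $v(u)=0$. Hence $F$ lies in a field obtained from $E$ by adjoining roots of elements of value $0$. This proves $\subseteq$, and $\supseteq$ is clear from the generators of $F$.

(a) *$\sigma(L)=L$.* If $0<c\in L$, then $y=\sigma(c)$ has a $2^n$-th root in $F$ for every $n$. All denominators in $(*)$ are odd, so $v(y)=0$ at every place. Then $y$ is algebraic over $L$, since otherwise the $y$-adic valuation of $L(y)$ would extend to a place. As $L$ is real closed and $F$ is ordered, $y\in L$. The same applies to $\sigma^{-1}$.

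Consequently $v\circ\sigma$ is a place whenever $v$ is. By $(*)$, $P(v)$ is the set of primes $p$ for which the value group is $p$-divisible. Hence
$$P(v\circ\sigma)=P(v).$$

(b) *$\sigma(t)=t$.* A place $v$ lies over a large prime $p$ if and only if $p$ is the only large member of $P(v)$. So if $v$ lies over $p$, then $v\circ\sigma$ does too. Then $t-p$ and $\sigma(t)-p$ both have positive value, and so does $y=\sigma(t)-t$.

Suppose $y\ne0$. For all but finitely many $p$, the nonzero coefficients of the minimal polynomial of $y$ over $L(t)$ have value $0$ at the places over $p$. Its constant term is nonzero, so $v(y)>0$ is impossible at these places. This is a contradiction.

(c) *$\sigma(T_p)=T_p$.* Let $a\in L$ and let $v$ lie over $\sigma(a)$. By (b), $v\circ\sigma$ lies over $a$. Thus $P(v\circ\sigma)=P(v)$ says that $a\in T_p$ if and only if $\sigma(a)\in T_p$. ∎

To deduce (3′), take an infinite cardinal $\lambda\ge|H|,|K|$, write $K=\{a_\alpha:\alpha<\lambda\}$, and let $I$ and $\mathcal O$ be as in Proposition 2. Let $X=\{x_i:i\in I\}$ be a set of indeterminates. Order the monomials lexicographically, using one member of $\mathcal O$, and give each nonzero polynomial in $K[X]$ the sign of its leading coefficient. This orders $K(X)$. The group $H$ acts faithfully by the order preserving $K$-automorphisms $x_i\mapsto x_{\rho_h(i)}$, and the action extends to the real closure $L$ of $K(X)$. It preserves the subsets
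$$K,\qquad X,\qquad Y=\{x_{(\alpha,g)}+a_\alpha:(\alpha,g)\in I\},\qquad D_\prec=\{x_i-x_j:i\prec j\}\quad(\prec\ \text{in }\mathcal O).$$

Conversely, let an automorphism $\tau$ of $L$ preserve these sets. It permutes $X$, and the induced permutation of $I$ preserves each $\prec$ because $\tau$ preserves $D_\prec$. So this permutation is some $\rho_h$. Now
$$x_{(\alpha,h^{-1})}+\tau(a_\alpha)=\tau(x_{(\alpha,1)}+a_\alpha)\in Y\quad\text{and}\quad\tau(a_\alpha)\in K,$$
which forces $\tau(a_\alpha)=a_\alpha$. Thus $\tau$ agrees with the action of $h$ on $K(X)$, and hence on $L$. Proposition 4, applied to these finitely many sets, gives (3′).

Only the postponed proposition is still missing.

**Proof of Proposition 2.** Fix an order of $H$ satisfying (RO), write $H=\{c_\alpha:\alpha<\lambda\}$ with $c_0=1$, and define three maps from $I$ to ordered sets by
$$u_1(\alpha,g)=\alpha,\qquad u_2(\alpha,g)=g,\qquad u_3(\alpha,g)=c_\alpha g.$$
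Each $u_r$ gives two orders on $I$: compare the values of $u_r$ first, and break ties either by the lexicographic order of $\lambda\times H$ or by its reverse. Let $\mathcal O$ consist of these six orders. By (RO), every $\rho_h$ preserves them.

Let $\sigma\in\operatorname{Aut}(I,\mathcal O)$. We have $u_r(i)<u_r(j)$ exactly when $i$ precedes $j$ in both orders belonging to $u_r$. So $\sigma$ preserves this relation, and therefore also the relation $u_r(i)=u_r(j)$.

For $r=1$ this shows that $\sigma$ induces an automorphism of the well-ordered set $\lambda$, which must be the identity. For $r=2$ it then shows that $\sigma(\alpha,g)=(\alpha,s(g))$ for some map $s:H\to H$. Finally, $u_3(\alpha,1)=u_3(0,c_\alpha)$ gives $c_\alpha s(1)=s(c_\alpha)$ for all $\alpha$. Hence $\sigma=\rho_h$ with $h=s(1)^{-1}$. ∎

**Remark.** The argument in the arXiv version of [8] passes through an order on $\mathbb ZH$ whose positive elements are to be closed under multiplication. Since $k(g-h)=kg-kh$, this closure property requires the order of $H$ to be left invariant as well. The proof above uses (RO) alone, and makes no assertion about monoids of order preserving endomorphisms.

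This completes the proof of Theorem 1. With $I$ as in Proposition 2, both $G$ and $F$ have cardinality $\lambda$, so we can record the result as follows. Free groups are $\aleph_1$-free, so taking $\lambda^{\aleph_0}$ in place of $\lambda$ recovers [8, Corollary 5].

**Corollary 5** *Let $H$ be an RO-group and let $\lambda\ge|H|$ be an infinite cardinal. Then the free abelian group of rank $\lambda$ has an order whose automorphism group is isomorphic to $H$. Every ordered field of cardinality at most $\lambda$ has an ordered extension of cardinality $\lambda$ whose field automorphisms all preserve the order and form a group isomorphic to $H$.*
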